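\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\g}{\mathfrak g}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title{Geometric subgroups of the special linear groups\\ acting with two composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a finite-dimensional vector space over an algebraically closed field of characteristic $p\geq5$. We determine the $p$-restricted irreducible $\SL(W)$-modules on which $\Sp(W)$ or $\SO(W)$ has exactly two composition factors. We do the same for maximal parabolic and tensor product subgroups, and so for every geometric maximal connected subgroup of $\SL(W)$. There is no restriction on $\dim W$.
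\end{abstract}

\section{Introduction}

Let $Y$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p$, let $X$ be a closed connected subgroup, and let $V$ be an irreducible $KY$-module. The triples for which $V|_X$ is irreducible were found by Dynkin \cite{Dy} for $p=0$, and by Seitz \cite{Se} and Testerman \cite{Te} for $p>0$; one further family appears in \cite{CT}. The next case is that of two composition factors. It already arises in Ford's work \cite{Fo} on disconnected irreducible subgroups.

Cavallin \cite{Ca1} raised the problem of classifying the triples with two composition factors, where $Y$ is classical and $X$ is a maximal connected subgroup. He solved it for $D_n\subset B_n$ in \cite{Ca2}. He also studied $\SO(W)\subset\SL(W)$, and computed the restrictions of certain families of modules \cite{Ca1,Ca3}. Scheinmann \cite{Sch} treated simple maximal subgroups of exceptional groups, excluding some small primes. In characteristic zero the question belongs to the study of multiplicity-free restrictions \cite{LST}. To our knowledge, no classification in positive characteristic and arbitrary dimension was available for either $\SO(W)$ or $\Sp(W)$ in $\SL(W)$.

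By \cite{Se}, a maximal closed connected subgroup of $\SL(W)$ is parabolic, a tensor product subgroup, $\Sp(W)$, $\SO(W)$, or a simple group for which $W$ is irreducible and not self-dual. We call the first four kinds \emph{geometric}, and we solve the problem for all of them when $p\geq5$.

\subsection*{Statement of results}

From now on $p\geq5$, $\dim W=N$ and $Y=\SL(W)$, with fundamental weights $\lambda_1,\dots,\lambda_{N-1}$; also $\lambda_0=\lambda_N=0$. We let $V=L(\lambda)$ be irreducible with $p$-restricted highest weight $\lambda$, and we write $\lambda^*$ for the highest weight of $V^*$. Put $D=N(p-1)$. For $0\le k\le D$, write $k=c(p-1)+b$ with $0\le b\le p-2$, and set
\[
\mu_k=(p-1-b)\lambda_c+b\lambda_{c+1}.
\]
This is the highest weight of the $k$th truncated symmetric power of $W$.

\begin{thm}\label{A}
Let $N=2n\geq4$. Then $\Sp(W)$ has exactly two composition factors on $V$ if and only if $\lambda$ or $\lambda^*$ is one of the following.
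\begin{enumerate}
\item $(p-1)\lambda_n$.
\item $a\lambda_1+\lambda_2$, where $0\le a\le p-3$ and $p\nmid N+a$.
\item $\lambda_3$ or $(p-3)\lambda_1+\lambda_3$, where $N\geq6$ and $p\nmid N-2$.
\item $\lambda_1+\mu_k$, where $p\le k<D$, $p\nmid N+k-1$ and $k\neq n(p-1),\,n(p-1)+1$.
\item $\lambda_2+\mu_k$, where $2p-2<k<D$, $p\mid k+2$, $p\nmid N-4$ and $k\neq n(p-1)+1$.
\item $(p-4)\lambda_1+\lambda_4$ or $2\lambda_1+(p-3)\lambda_2+\lambda_4$, where $p\nmid N-4$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $N\geq3$. Then $\SO(W)$ has exactly two composition factors on $V$ if and only if $\lambda$ or $\lambda^*$ is one of the following.
\begin{enumerate}
\item $\lambda_{N/2}$, where $N$ is even.
\item $\lambda_1+\lambda_j$, where $1\le j<N$, $p\nmid N-j+1$ and $N\neq 2j,\,2j-2$.
\item $3\lambda_1$, where $p\nmid N+2$.
\item $2\lambda_1+\lambda_j$, where $1<j<N$, $p\mid j+2$, $p\nmid N+4$ and $N\ne 2j-2$.
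\end{enumerate}
\end{thm}

The weights in Theorem~\ref{B} are of the kind examined in \cite{Ca1,Ca3}. The main point of that theorem is that the list is complete.

\begin{thm}\label{C}
\begin{enumerate}
\item The stabilizer of a $t$-dimensional subspace, $0<t<N$, has exactly two composition factors on $V$ if and only if $\lambda=\lambda_j$ with $\min(j,N-j,t,N-t)=1$.
\item Let $W=U\otimes U'$ with $2\le\dim U\le\dim U'$ and $N>4$. Then $\SL(U)\otimes\SL(U')$ has exactly two composition factors on $V$ if and only if $\lambda$ or $\lambda^*$ is $\lambda_2$ or $2\lambda_1$, or else $\dim U=2$ and $\lambda$ or $\lambda^*$ is $\lambda_3$ or $3\lambda_1$.
\end{enumerate}
\end{thm}

\begin{remk}
We do not treat the primes $2$ and $3$, nor the non-geometric maximal subgroups.
\end{remk}

\subsection*{About the proofs}

Since $V|_X$ is self-dual, two composition factors force $\dim\End_X(V)=2$. Hence any three $X$-invariant elements of the enveloping algebra are linearly dependent on $V$. Taking leading terms in a suitable basis turns this into identities between commuting root vectors, and these confine $\lambda$ to a few families. We then count the maximal vectors for $X$ in each family, using the truncated de Rham complex when $X=\Sp(W)$.

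The use of self-duality to deduce irreducibility is taken from \cite{Fo} and \cite[Section 3]{CT}. Passing to leading terms is a form of Popov's contraction \cite{Po}. Detecting reducibility through invariants in $\End(V)$ is in the spirit of Kleshchev and Sheth \cite{KS}.

\section{Preliminaries}

\subsection{Notation}

Congruences are modulo $p$. Fix a basis $w_1,\dots,w_N$ of $W$, and let $e_{rs}$ be the matrix units of $\g=\mathfrak{gl}(W)$. We regard $V$ as a $\GL(W)$-module and write $\lambda=(l_1,\dots,l_N)$. The \emph{labels} of $\lambda$ are the differences $l_r-l_{r+1}$, and $m=l_1-l_N$. Thus $\mu_k=(p-1,\dots,p-1,b,0,\dots,0)$. Recall that $V$ is irreducible for $\g$ \cite[II.3.15]{Ja}. Write $\ell(M)$ for the composition length of $M$ as a module for the subgroup under consideration. It is the same for $V$ and $V^*$.

When $X$ is $\SO(W)$ or $\Sp(W)$, we take the Gram matrix to be antidiagonal with entries $\pm1$, unless stated otherwise. The diagonal and upper triangular matrices then give a maximal torus and a Borel subgroup of $X$. The Casimir element $C$ of $X$ acts on a maximal vector of weight $\nu=(\nu_1,\nu_2,\dots)$ by the scalar
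\[
c(\nu)=\sum_r\nu_r(\nu_r+N-2r)\quad\text{or}\quad c(\nu)=\sum_r\nu_r(\nu_r+N+2-2r),
\]
respectively. We use the following known results.

\begin{itemize}
\item[(F1)] The fixed points of the unipotent radical of a parabolic subgroup on an irreducible module form an irreducible module for the Levi factor \cite{Sm}.
\item[(F2)] For $X=\SO(W)$ or $\Sp(W)$, the restriction of the induced module $H^0(\lambda)$ has a good filtration \cite{Do,Br}. So its maximal vectors for $X$ have the same weights and multiplicities as in characteristic zero, and its length is at least the length in characteristic zero.
\item[(F3)] Let $N=2n\geq4$. Then $L(\mu_k)$ is irreducible for $\Sp(W)$ if $k\neq n(p-1)$. For $k=n(p-1)$ it is a direct sum $M^+\oplus M^-$ of irreducible modules, with highest weights $(p-1,\dots,p-1)$ and $(p-1,\dots,p-1,p-2,p-2)$ \cite{Se,ZS,La}. For $N=2$, every $L(\mu_k)$ is irreducible.
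\end{itemize}

\subsection{Self-dual modules}

The reductive subgroups $X$ in our theorems may be chosen stable under transposition. \emph{Self-dual} refers to the resulting contravariant duality, which fixes irreducible modules. In particular $V|_X$ is self-dual.

\begin{lem}\label{dual}
\begin{enumerate}
\item A self-dual module with only one maximal vector, up to scalars, is irreducible.
\item If $\ell(V)=2$, then $V|_X$ is a direct sum of two non-isomorphic irreducible modules.
\item Let $X=\SO(W)$ or $\Sp(W)$, and suppose $C$ is not scalar on $V$. Suppose the span of the maximal vectors for $X$ embeds in $K_\nu\oplus K_{\nu'}$ as a module for the torus. Then $\ell(V)=2$ if and only if $c(\nu)\not\equiv c(\nu')$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the socle is irreducible and contains the highest weight space, so it occurs only once as a composition factor. It is also the head, so it is the whole module.

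For (ii), some cocharacter of $X$ is strictly dominant for $Y$, so the highest weight of $V|_X$ has multiplicity one. The two factors are therefore non-isomorphic, and self-duality splits the extension.

For (iii), every generalized eigenspace of $C$ is self-dual and contains a maximal vector. If $c(\nu)\not\equiv c(\nu')$, each contains only one and is irreducible by (i). There are then two of them, as $C$ is not scalar. If $c(\nu)\equiv c(\nu')$, then $C$ is not diagonalizable on $V$, and (ii) gives $\ell(V)\ne2$.
\end{proof}

\subsection{The truncated de Rham complex}

Let $M=\bigoplus_kM_k=K[x_1,\dots,x_N]/(x_1^p,\dots,x_N^p)$, so that $M_k\cong L(\mu_k)$. Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_N$. Write $\partial_r$ and $\iota_r$ for the derivatives with respect to $x_r$ and $\xi_r$. On $M\otimes\Lambda$ we have $e_{rs}=x_r\partial_s+\xi_r\iota_s$. The operators
\[
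d=\sum_r\xi_r\partial_r,\qquad \kappa=\sum_rx_r\iota_r
\]
commute with $\GL(W)$ and have square zero, and $d\kappa+\kappa d$ is multiplication by the total degree. They are adjoint for the contravariant form in which monomials are orthogonal and $x^a\xi_I$ has norm $\prod a_r!$.

For $a\le p-2$ and $1\le j<N$, we have $\kappa(M_a\otimes\Lambda^j)\cong H^0(a\lambda_1+\lambda_j)$ by \cite{ABW}, with maximal vector $\kappa(x_1^a\xi_1\cdots\xi_j)$. If $p\nmid a+j$, this module is an orthogonal summand of $M_{a+1}\otimes\Lambda^{j-1}$, hence self-dual and irreducible. If $p\mid a+j$, the maximal vector is killed by $d$, so
\begin{equation}\label{small}
L(a\lambda_1+\lambda_j)\subset\ker d\cap\ker\kappa\cap(M_{a+1}\otimes\Lambda^{j-1}).
\end{equation}

\begin{lem}\label{hook}
Let $1\le i<N$ and $i(p-1)<k\le D$. Then $d\kappa(M_{k-1}\otimes\Lambda^{i+1})\cong L(\lambda_i+\mu_k)$. This module is killed by $\kappa$ if $p\mid k+i$. Otherwise $\kappa$ embeds it in $M_k\otimes\Lambda^i$.
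\end{lem}

\begin{proof}
Put $v=x^{\mu_k}\xi_1\cdots\xi_i$. If $r>i$ is the position of the last non-zero entry of $\mu_k$, then $v=\pm\kappa(x^{\mu_{k-1}}\xi_1\cdots\xi_i\xi_r)$. So the image of $d\kappa$ contains $dv$, a non-zero maximal vector of weight $\lambda_i+\mu_k$. The image is self-dual, since $d\kappa$ is self-adjoint. By Lemma~\ref{dual}(i), it suffices to show that $d(M_k\otimes\Lambda^i)$ has only one maximal vector. We use induction on $i$, the case $i=0$ being clear.

Let $w$ be a maximal vector, and let $l\geq 1$ be the first entry of its weight. If $l=p$, then $w=x_1^{p-1}\xi_1\beta$, where $\beta$ is an exact maximal vector in the other variables, and induction applies.

Suppose $l<p$, and write $w=x_1^l\alpha+x_1^{l-1}\xi_1\beta$ with $\alpha,\beta$ in the other variables. From $e_{1r}w=0$ we get $\partial_r\beta=-\iota_r\alpha$ for $r>1$; in particular $\beta\neq0$. Thus $\partial_q\partial_r\iota_s\beta$ is symmetric in $q,r$ and skew in $r,s$, so it vanishes. As $i\geq1$, the polynomial degree $k-l$ of $\beta$ is at most one. Since $k>i(p-1)$, this forces $i=1$, $k=p$ and $l=p-1$. Now $d\beta=-2\alpha$, while $dw=0$ gives $d\beta=l\alpha$. Hence $\alpha=0$ and $\beta$ has constant coefficients, contradicting $k-l=1$.

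The last assertions hold because $d\kappa=k+i$ on $\ker d$, and $\kappa d\kappa=(k+i)\kappa$.
\end{proof}

\section{Identities forced by two composition factors}

Consider the elements
\[
e=e_{1N},\qquad \delta=e_{1,N-1}e_{2N}-e_{1N}e_{2,N-1}\quad(N\geq4)
\]
of $U(\g)$. If a power of $e$ or $\delta$ kills $V$, then so does every element obtained from it by permuting the indices.

\begin{lem}\label{root}
If $j\le\min(m,p-1)$, then $e^jV\neq0$.
\end{lem}

\begin{proof}
Let $v$ be a maximal vector, take $r$ minimal with $l_1-l_r\geq j$, and put $a=l_{r-1}-l_r$. If $a\geq j$, then $e_{r,r-1}^jv\neq0$. Otherwise $w=e_{r-1,1}^{j-a}v$ is non-zero, is killed by $e_{r-1,r}$, and has weight $j$ for the corresponding coroot. So $e_{r,r-1}^jw\ne0$.
\end{proof}

\begin{lem}\label{four}
Choose four entries of $\lambda$, in their natural order. Let $a,b,c$ be their successive differences, and put $s=a+b+c$. If $\delta V=0$, then $ac\equiv b(s+1)\equiv0$. If $\delta^2V=0$, then
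\[
\textup{(C1)}\ \ a(a-1)c(c-1)\equiv0,\qquad
\textup{(C2)}\ \ b(b-1)s(s+1)\equiv0,\qquad
\textup{(C3)}\ \ abcs\equiv0.
\]
\end{lem}

\begin{proof}
Rename the four indices $1,2,3,4$, and let $v$ be a maximal vector. Since $(e_{21}e_{43}-e_{23}e_{41})^jv=e_{21}^je_{43}^jv$, we obtain $ac\equiv0$ in the first case and (C1) in the second.

Now put $f=e_{31}e_{42}-e_{41}e_{32}$. It commutes with $e_{12}$ and $e_{34}$, and
\[
Z:=[e_{23},f]=e_{42}e_{21}-e_{31}e_{43}-e_{41}(e_{22}-e_{33}+1).
\]
Let $z$ be a weight vector killed by $e_{12}$ and $e_{34}$, whose weight has differences $a',b',c'$. Then
\[
e_{12}Zz=\big((a'+b'+1)e_{42}+e_{32}e_{43}\big)z,\qquad e_{34}e_{12}Zz=(a'+b'+c'+1)e_{32}z.
\]
Taking $z=v$ gives $e_{23}e_{34}e_{12}e_{23}fv=b(s+1)v$. Taking $z=fv$ as well gives
\[
e_{34}e_{12}e_{23}f^2v=2s\,fe_{32}v.
\]
Finally, taking $z=e_{32}v$ gives
\[
y:=e_{12}e_{23}fe_{32}v=(a+b+1)e_{42}e_{32}v+e_{32}^2e_{43}v.
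\]
Hence $e_{23}^2e_{34}y=2b(b-1)(s+1)v$ and $e_{34}e_{23}^2y=-2abc\,v$. If $f^2v=0$, then $sy=0$, and (C2) and (C3) follow.
\end{proof}

\begin{prop}\label{shape}
Let $N\geq4$.
\begin{enumerate}
\item If $\delta V=0$, then $\lambda=\mu_k$ for some $k$.
\item If $\delta^2V=0$, then $\lambda$ or $\lambda^*$ equals $\lambda_i+\mu_k$, with $0\le i<N$ and $i(p-1)\le k\le D$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The condition $ac\equiv0$ confines the non-zero labels to two adjacent nodes. If one of them lies at a node $r$ with $2\le r\le N-2$, then the entries $l_{r-1},\dots,l_{r+2}$ give $m=p-1$. Otherwise $\lambda$ is a multiple of $\lambda_1$ or $\lambda_{N-1}$. In both cases $\lambda=\mu_k$.

(ii) Normalize so that $l_N=0$. The weights $a\lambda_1+\lambda_j$ are dual to weights of the required form. We first reduce to the case $m\in\{p-1,p\}$.

Suppose $l_2-l_{N-1}\le1$. Then $\lambda=a\lambda_1+\varepsilon\lambda_j+c\lambda_{N-1}$ with $1<j<N-1$ and $\varepsilon\in\{0,1\}$. By (C1) and duality we may assume $c\le1$. If $a\varepsilon c=0$ we are done. If not, (C3) gives $m=p$.

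Suppose instead that $l_2-l_{N-1}\geq2$. Any interval of entries whose ends differ by at least $2$ contains two entries whose difference lies in $[2,p-1]$. Choose $1<j<r<N$ with $l_j-l_r\in[2,p-1]$, and consider $l_{j-1},l_j,l_r,l_{r+1}$. By (C1), one outer difference is at most $1$, so $s\le2p-1$. Equality would contradict (C3). So (C2) gives $s\in\{p-1,p\}$. By (C1) again, $l_1-l_{j-1}\le1$ and $l_{r+1}-l_N\le1$, so $p-1\le m\le p+2$. Applying (C2) to $l_1,l_j,l_r,l_N$ yields $m\in\{p-1,p\}$.

Call the values of entries strictly between $0$ and $m$ \emph{inner}. Let $m=p-1$. By (C3) there is at most one inner value $x$. If it is not repeated, then $\lambda=\mu_k$. If it is repeated, (C1) gives $x\in\{1,p-2\}$, and by duality we may assume $x=1$. The quadruple $(p-1,p-1,1,1)$ violates (C2). So $\lambda=(p-2)\lambda_1+\lambda_j$.

Let $m=p$. There is an inner value, as $\lambda$ is restricted, and there are at most two by (C3). If there is only one, then either it is not repeated or, by (C1) and duality, it is $p-1$. Both cases have the required form. If there are two, say $x>y$, then by (C1) and duality we may assume $x=p-1$. We are done unless $y$ is repeated. In that case (C1) gives $y=1$, and (C2) shows that $x$ is not repeated. So $\lambda^*$ has the required form.
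\end{proof}

We say that $u\in U(\g)$ has \emph{leading term} $u^+$ if $u^+$ is a weight vector and all weights occurring in $u-u^+$ are strictly lower in the dominance order. Suppose some $X$-invariant elements have leading terms of distinct weights, none of which kills $V$. Then they are linearly independent in $\End_X(V)$: in a relation, consider a term whose leading weight is maximal. The assertions below are invariant under conjugation, so we may choose the basis of $W$ as we please.

\begin{prop}\label{lead}
\begin{enumerate}
\item Let $X=\Sp(W)$ with $N\geq4$. Then $C$ is not scalar on $V$ unless $\lambda=\mu_k$ for some $k$. If $\ell(V)=2$, then $\delta^2V=0$.
\item Let $X=\SO(W)$ and $m\geq2$. Then $C$ is not scalar on $V$. If $\ell(V)=2$, then $m\le3$, and $\delta^2V=0$ when $N\geq4$.
\item Let $X=\SL(U)\otimes\SL(U')$ and $m\geq2$. If $\ell(V)=2$, then $m\le3$ and $\delta V=0$.
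\end{enumerate}
\end{prop}

\begin{proof}
Recall from Lemma~\ref{dual}(ii) that $\ell(V)=2$ implies $\dim\End_X(V)=2$.

(i) Take the hyperbolic pairs to be $(w_{2r-1},w_{2r})$, and let $r'$ be the partner of the index $r$. Then $C=\frac12\sum F_{rs}F_{sr}$ with $F_{rs}=e_{rs}\pm e_{s'r'}$, and its leading term is $\pm2\delta$. Now consider $1,C,C^2$ and use Proposition~\ref{shape}(i).

(ii) In an orthonormal basis, $C=-\sum_{r<s}(e_{rs}-e_{sr})^2$ has leading term $-e^2$. Let $\delta_{IJ}$ be the images in $U(\g)$ of the matrix units of $\End(\Lambda^2W)\subset\g\otimes\g$. Then $\sum\delta_{IJ}^2$ is $X$-invariant, and its leading term is a non-zero multiple of $\delta^2$. By Lemma~\ref{root} we have $e^2V\neq0$. So if $\ell(V)=2$, then $e^4V=\delta^2V=0$, and $m\le3$ by Lemma~\ref{root} again.

(iii) Let $\tau\in\End_X(W\otimes W)$ interchange the two factors $U$. Its restrictions to $S^2W$ and $\Lambda^2W$ lie in $\g\otimes\g$, and give invariants $u,u'\in U(\g)$. The coefficient of $e^2$ in $u$ is, up to a unit, that of $w_1^2$ in $\tau(w_N^2)$. Similarly the coefficient of $\delta$ in $u'$ is that of $w_1\wedge w_2$ in $\tau(w_{N-1}\wedge w_N)$. For a product basis $y_{rs}$ of $U\otimes U'$, we have
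\[
\tau\big((y_{11}+y_{22})^2\big)=y_{11}^2+y_{22}^2+2y_{12}y_{21},\qquad \tau(y_{11}\wedge y_{22})=y_{21}\wedge y_{12}.
\]
So each coefficient is non-zero for some basis of $W$, and both are non-zero for a generic basis. Now argue as in (ii), with $1,u,u^2,u'$.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
The module $\Lambda^jW$ is irreducible for $\SO(W)$ unless $2j=N$, when it has two composition factors \cite[II.8.21]{Ja}. So assume $m\geq2$.

Suppose $\ell(V)=2$. Then $m\le3$ by Proposition~\ref{lead}. For $N\geq4$, apply Lemma~\ref{four} to $l_1,l_2,l_{N-1},l_N$. As $m(m+1)\not\equiv0$, we get $b\le1$ and $abc=0$. Hence, up to duality,
\[
\lambda=a\lambda_1+\lambda_j,\qquad a\in\{1,2\},\quad 1\le j<N.
\]
This is also clear for $N=3$. It remains to examine these weights.

Write $[\nu]$ for the irreducible module of the full orthogonal group labelled by a partition $\nu$, in characteristic zero. It remains irreducible for $\SO(W)$ unless $\nu$ has exactly $N/2$ rows, when it splits into two conjugate summands. The orthogonal Pieri rule gives the following restrictions in characteristic zero. The last column is the difference between the values of $C$ on the first two summands.
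\[
\begin{array}{lll}
\lambda_1+\lambda_j & [2,1^{j-1}]+[1^{j-1}] & 2(N-j+1)\\
3\lambda_1 & [3]+[1] & 2(N+2)\\
2\lambda_1+\lambda_j\ \ (j\geq2)\quad & [3,1^{j-1}]+[2,1^{j-2}]+[1^j]\quad & 2(N-j+2)
\end{array}
\]
By (F2), this describes the maximal vectors for $X$ in $H^0(\lambda)\supset V$.

If $\ell(V)=2$, then $C$ has distinct eigenvalues on the two summands, so each is stable under the full orthogonal group. This rules out $N=2j$, where the highest weight of $V|_X$ is not stable. So assume $N\ne2j$.

Consider the third row. If $p\nmid j+2$, then $V=H^0(\lambda)$ and $\ell(V)\geq3$. Suppose $p\mid j+2$, and let $q\in M_2$ be the invariant quadratic element. The $X$-map $\xi\mapsto\kappa(q\xi)$ sends the irreducible module $\Lambda^j$ into $H^0(\lambda)$. We have
\[
d\kappa(q\xi)=-\kappa(dq\wedge\xi)=-2q\xi+dq\wedge\kappa\xi.
\]
In an orthonormal basis with $\xi=\xi_1\cdots\xi_j$, the coefficient of $x_N^2\xi$ here is non-zero. So by \eqref{small}, the maximal vector of type $[1^j]$ does not lie in $V$.

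In every remaining case, therefore, only the first two summands in the table contribute maximal vectors to $V$. If $N=2j-2$, only one of their weights is stable under the full orthogonal group, so $\ell(V)\neq2$. Otherwise Lemma~\ref{dual}(iii) applies and gives the stated congruences. Note that those in (iv) already exclude $N=2j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) The centre of a Levi factor grades $V$, and $e$ has degree one. If $m\geq2$, there are at least three graded pieces by Lemma~\ref{root}. The module $\Lambda^jW$ has $1+\min(j,N-j,t,N-t)$ graded pieces, all irreducible.

(ii) Suppose $\ell(V)=2$. By Propositions~\ref{lead}(iii) and \ref{shape}(i), $V$ or $V^*$ is $S^2W$, $S^3W$, or $\Lambda^jW$ with $j\le N/2$. The Cauchy filtration \cite{ABW} of $\Lambda^jW$ has one section for each partition of $j$ in a $\dim U\times\dim U'$ rectangle. There are at least three such partitions when $4\le j\le N/2$. In degrees two and three the sections of the Cauchy filtrations of $\Lambda^jW$ and $S^jW$ are irreducible, since $p\geq5$. Counting them gives the result.
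\end{proof}

\section{Proof of Theorem \ref{A}}

Let $X=\Sp(W)$ and $N=2n\geq4$. Put $W'=\langle w_2,\dots,w_{N-1}\rangle$ and $X'=\Sp(W')$. Primes on $N$, $n$, $D$ and $M_k$ refer to $W'$.

\subsection{Preliminary considerations}

Let $V_{r,s}$ be the sum of the weight spaces of $V$ with first entry $l_1-r$ and last entry $l_N+s$. Then $V_0=V_{0,0}$ is the irreducible $\GL(W')$-module of highest weight $(l_2,\dots,l_{N-1})$. We allow vectors $v\in W'$ and covectors $u\in W'^*$ as indices, as in $e_{1u}$ and $e_{vN}$. The form gives an isomorphism $u\mapsto u^\dagger$ from $W'^*$ to $W'$.

Let $Q$ be the unipotent radical of the stabilizer of $Kw_1$ in $X$. With a suitable choice of sign for $\dagger$, its Lie algebra is spanned by $e_{1N}$ and the elements $e_{1u}-e_{u^\dagger N}$. Let $P=\bigoplus P_t$ be the subspace of $V$ killed by this Lie algebra, graded by $t=r+s$. It contains every maximal vector for $X$, and $P_0=V_0$.

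Define two spaces of linear maps $W'^*\to V_0$ by
\begin{align*}
A&=\big\langle\,u\mapsto(l_1u(v)-e_{vu})z\ :\ v\in W',\ z\in V_0\,\big\rangle,\\
B&=\big\langle\,u\mapsto(e_{u^\dagger u'}-l_Nu'(u^\dagger))z\ :\ u'\in W'^*,\ z\in V_0\,\big\rangle.
\end{align*}

\begin{lem}\label{level}
\begin{enumerate}
\item Exactly $\ell(V_0)$ composition factors of $V|_X$ have a highest weight with first entry $m$. Also $\ell(V)\geq\ell(V_0)+\ell(P_1)$.
\item $P_1\cong A\cap B$.
\item If $P_t=0$, then $P_{t+1}=0$. For $0\ne w\in P_2$, we have $e_{1u}^2w=e_{u^\dagger N}^2w$ for all $u$, and this is non-zero for some $u$.
\item If $P_1=0$ and the Casimir element of $X'$ is not scalar on $V_0$, then $\ell(V)=2$ if and only if $\ell(V_0)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $Q$ fixes $P_0\oplus P_1$, so (i) follows from (F1) and the left exactness of taking fixed points.

A vector killed by all $e_{1u}$, $e_{vN}$ and $e_{1N}$ lies in $V_0$. So $w\mapsto(u\mapsto e_{1u}w)$ is injective on $V_{1,0}=\sum e_{v1}V_0$, and its image is $A$. Similarly $w\mapsto(u\mapsto e_{u^\dagger N}w)$ identifies $V_{0,1}$ with $B$. This proves (ii).

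The commuting operators $e_{1u}$ preserve $P$, because their brackets with the Lie algebra of $Q$ are multiples of $e_{1N}$. On $P$ they agree with $e_{u^\dagger N}$, so they have no common kernel on $P_t$ for $t>0$. This gives (iii).

In (iv), the maximal vectors for $X$ in $V$ are those for $X'$ in $V_0$, and on $V_0$ the two Casimir elements differ by a constant. Apply (i) and Lemma~\ref{dual}.
\end{proof}

By (F2), we have
\begin{equation}\label{ext}
\ell(\Lambda^jW)\geq1+\lfloor\min(j,N-j)/2\rfloor.
\end{equation}
Lemma~\ref{dual}(iii) shows that $\ell(\Lambda^2W)=2$ if and only if $p\nmid N$. For $N\geq6$, it shows that $\ell(\Lambda^3W)=2$ if and only if $p\nmid N-2$.

Let $\omega\in\Lambda^2$ be a non-zero invariant and put $\theta=\kappa\omega$. We normalize so that $\theta=\sum_rx_{r^\dagger}\xi_r$, with $\dagger$ now taken on $W$. Then $\kappa\theta=0$ and $d\theta=2\omega$. We shall need the following fact:
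\begin{equation}\label{inj}
\text{for } k<D,\ \text{the map } f\mapsto d(f\theta) \text{ is injective on } M_k.
\end{equation}
Indeed, $\theta\wedge d(f\theta)=2f\theta\wedge\omega$, and the forms $\xi_r\wedge\omega$ are linearly independent. So $d(f\theta)=0$ implies $x_rf=0$ for all $r$.

\subsection{The weights $a\lambda_1+\lambda_j$}

\begin{prop}\label{edge}
Let $\lambda=a\lambda_1+\lambda_j$ with $1\le a<p$ and $2\le j<N$. Then $\ell(V)=2$ precisely in the following cases.
\begin{enumerate}
\item $j=2$, $a\neq p-2$ and $p\nmid N+a$.
\item $j=N-1$ and $a\ne p-1$.
\item $j=3\le N-2$, $p\mid a+j$ and $p\nmid N-2$.
\item $j\in\{4,N-2\}$, $4\le j\le N-2$, $p\mid a+j$ and $p\nmid N-4$.
\end{enumerate}
If $5\le j\le N-3$, then $\ell(V)\geq3$.
\end{prop}

\begin{proof}
Here $V_0=\Lambda^{j-1}W'$, $l_1=a+1$ and $l_N=0$. The space $\bigoplus_sV_{0,s}$ is the $(j-1)$th exterior power of $\langle w_2,\dots,w_N\rangle$. So $V_{0,2}=0$, and $P_2=0$ by Lemma~\ref{level}(iii).

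View $A$ and $B$ inside $W'\otimes\Lambda^{j-1}W'$. Let $T$ be the product map to $\Lambda^jW'$ followed by the coproduct, so that $T^2=jT$. Then $A$ is the image of $a+T$. Thus $A$ is the whole space if $p\nmid a+j$, and is the kernel of the product map otherwise. The space $B$ consists of the maps $u\mapsto u^\dagger\wedge\gamma$ with $\gamma\in\Lambda^{j-2}W'$. Writing $\omega'$ for the invariant in $\Lambda^2W'$, we obtain
\[
P_1\cong\begin{cases}\Lambda^{j-2}W'&\text{if }p\nmid a+j,\\ \ker(\omega'\wedge\colon\Lambda^{j-2}W'\to\Lambda^jW')&\text{if }p\mid a+j.\end{cases}
\]

Let $j=2$. If $a=p-2$, then $\lambda=\mu_p$ and $V|_X$ is irreducible. Otherwise the maximal vectors have weights $(a+1,1)$ and $(a)$, and the values of $c$ differ by $2(N+a)$. If $j=N-1$, the weights are $(a+1)$ and $(a,1)$, and the difference is $2(a+1)$. Lemma~\ref{dual}(iii) and Proposition~\ref{lead}(i) give (i) and (ii).

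Now let $3\le j\le N-2$. If $p\nmid a+j$, then $\ell(V)\geq\ell(\Lambda^{j-1}W')+\ell(\Lambda^{j-2}W')\geq3$ by \eqref{ext}. So assume $p\mid a+j$.

If $j=3$, or if $j=4$ and $N\geq8$, then $\omega'\wedge$ is injective, as one checks on maximal vectors. So $P_1=0$, and Lemma~\ref{level}(iv) gives the stated conditions.

If $j=N-2$, then $a\equiv-2n'$, so $p\nmid n'$. Hence $P_1$ does not contain the invariant line of $\Lambda^{N'-2}W'$, and has just one maximal vector. The weights for $X$ are $(a+1,1)$ and $(a,1,1)$. The values of $c$ differ by $2(a+2)\equiv2(4-N)$.

Finally, let $5\le j\le N-3$. If $j\le N-5$, then $\ell(V_0)\geq3$ by \eqref{ext}. Otherwise $2j>N$, so $P_1\ne0$ by dimensions, while $\ell(V_0)\geq2$.
\end{proof}

\subsection{The weights $\lambda_1+\mu_k$}

\begin{prop}\label{one}
Let $\lambda=\lambda_1+\mu_k$ with $p\le k\le(N-1)(p-1)$.
\begin{enumerate}
\item The module $V|_X$ contains a copy of $M_{k-1}$.
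\item Unless $N=4$ and $k\in\{2p-2,2p-1\}$, we have $P=V_0\oplus P_1$, with $P_1$ contained in this copy.
\item We have $\ell(V)=2$ if and only if $p\nmid N+k-1$ and $k\neq n(p-1),\,n(p-1)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{hook}, $V$ contains $d\kappa(M_{k-1}\omega)=d(M_{k-1}\theta)$. So (i) follows from \eqref{inj}.

(ii) We have $l_1=p$, $l_N=0$ and $V_0=M'_{k'}$, where $k'=k-p+1$. The space $B$ consists of the maps $u\mapsto x_{u^\dagger}g$ with $g\in M'_{k'-1}$. The subspace $x_1^{p-1}M'_{k'-1}$ of $M_{k-1}$ lies in $P_1$, so it equals $P_1$ by dimensions. It remains to show that $P_2=0$.

For $z\in V_0$, the commutation relations give
\begin{align*}
e_{1u}^2e_{v1}^2z&=2e_{vu}\big(e_{vu}+u(v)\big)z=2\partial_u(x_v^2\partial_uz),\\
e_{vN}^2e_{Nu}^2z&=2e_{vu}\big(e_{vu}-u(v)\big)z=2x_v^2\partial_u^2z.
\end{align*}
So a non-zero $w\in P_2$ yields a non-zero $g\in M'_{k'-2}$ and a linear map $u\mapsto\beta_u$ such that
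\begin{equation}\label{kill}
\partial_u\beta_u=x_{u^\dagger}^2g\qquad\text{for all }u\in W'^*.
\end{equation}
The elements $g$ for which \eqref{kill} is solvable form an $X'$-submodule. We may thus assume that $g$ is a maximal vector for $X'$.

Let $x,y$ be a hyperbolic pair of variables. Then \eqref{kill} gives
\[
\partial_x\beta_x=y^2g,\qquad\partial_y\beta_y=x^2g,\qquad\partial_x\beta_y+\partial_y\beta_x=-2xyg.
\]
Applying $\partial_y^2$, $\partial_x^2$ and $-\partial_x\partial_y$ respectively, and adding, we get
\[
(\partial_x^2x^2+\partial_y^2y^2+2\partial_x\partial_yxy)g=0.
\]
This operator multiplies a monomial of degree $h$ in $x,y$ by $(h+2)(h+3)$. So every monomial of $g$ has degree $\equiv-2$ or $-3$ in every hyperbolic pair.

Put $t=k'-2\le D'-2$. By (F3), $g$ is either $x^{\mu_t}$ or the maximal vector of $M'^-$. We find a pair of the wrong degree in each case.
\begin{itemize}
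\item If $g=x^{\mu_t}$ and $t\geq p-1$, the first pair has degree in $[p-1,2p-4]$.
\item If $g=x^{\mu_t}$ and $t\le p-2$, the second pair has degree $0$ when $n'\geq2$. When $n'=1$, the only pair has degree $t$, and $t\le p-4$ by hypothesis.
\item If $g\in M'^-$, the first pair has degree $p-1$ when $n'\geq3$. When $n'=2$, one pair has degree $p$.
\end{itemize}
This contradiction proves (ii).

(iii) If $k=n(p-1)+1$, then (i) and (F3) give two composition factors whose highest weights have first entry less than $p$. So $\ell(V)\geq3$.

If $k=n(p-1)$ and $N\geq6$, then $\ell(V_0)=2$ and $P_1\ne0$, so $\ell(V)\geq3$. If $k=n(p-1)$ and $N=4$, then $(M^+\oplus M^-)\otimes W\cong V\oplus M_{k+1}$. Each $M^\pm\otimes W$ has restricted highest weight, so is reducible by \cite[1.6]{Se}. As $M_{k+1}$ is irreducible, again $\ell(V)\geq3$.

For all other $k$, part (ii) shows that there are exactly two maximal vectors. The Casimir element acts on $M_k$ as $k(k+N)$. So its values on these vectors are $k(k+N)+N-1$ and $(k-1)(k-1+N)$, which differ by $2(N+k-1)$. Apply Lemma~\ref{dual}(iii).
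\end{proof}

\subsection{The weights $\lambda_2+\mu_k$}

\begin{prop}\label{two}
Suppose that one of the following holds.
\begin{enumerate}
\item $\lambda=\lambda_2+\mu_k$, where $p\mid k+2$, $2p-2<k<(N-1)(p-1)$ and $k\ne n(p-1)+1$.
\item $\lambda=2\lambda_1+(p-3)\lambda_2+\lambda_4$ and $N\geq8$.
\end{enumerate}
Then $P_1=0$, and $\ell(V)=2$ if and only if $p\nmid N-4$.
\end{prop}

\begin{proof}
In both cases $N\geq6$, $l_1=p$ and $l_N=0$. Put $t=k-p$ in case (i), and $t=p-2$ in case (ii). Then $t\equiv-2$, $t\le D'-2$ and $t\ne n'(p-1)$. The highest weight of $V_0$ is $\lambda_1+\mu_{t+1}$ or $(p-3)\lambda_1+\lambda_3$, respectively. By Lemma~\ref{hook} and \eqref{small},
\[
V_0\subset\ker d\cap\ker\kappa\cap(M'_t\otimes\Lambda^2).
\]
In this proof $d$, $\kappa$ and $\theta$ refer to $W'$, whose variables we renumber $1,\dots,N'$.

For $z\in V_0$ we have $e_{vu}z=\kappa\partial_u(\xi_vz)=d(x_v\iota_uz)$. Hence an element of $A\cap B$ has the form
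\[
u\mapsto\kappa\partial_u\alpha=d(x_{u^\dagger}\gamma).
\]
Here $\alpha$ is a closed $3$-form of polynomial degree $t$, and $\gamma$ lies in $H=\ker\kappa\cap(M'_t\otimes\Lambda^1)$.

Multiplying by $\xi_u$ and summing over a basis gives $t\alpha=-d(\theta\gamma)$, that is, $2\alpha=d(\theta\gamma)$. Now $\partial_u(\theta\gamma)$ has total degree $\equiv0$, and $\kappa(\theta\gamma)=0$. Therefore
\[
2\kappa\partial_u\alpha=-d\kappa\partial_u(\theta\gamma)=d\iota_u(\theta\gamma)=d(x_{u^\dagger}\gamma-\theta\gamma_u),
\]
where $\gamma_u=\iota_u\gamma$. We conclude that
\begin{equation}\label{gamma}
d(x_{u^\dagger}\gamma+\theta\gamma_u)=0\qquad\text{for all }u\in W'^*.
\end{equation}
The solutions of \eqref{gamma} in $H$ form an $X'$-submodule. To prove $P_1=0$, it suffices to show that no maximal vector $\gamma\in H$ is a solution.

If $\gamma=f\theta$, then \eqref{gamma} and \eqref{inj} give $x_{u^\dagger}f=0$ for all $u$, so $f=0$. Assume then that $\gamma\notin M'_{t-1}\theta$. We now identify $\gamma$.

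Suppose $2p-2\le t\le(N'-1)(p-1)$. Then $N'\geq6$, and $d$ maps $H$ isomorphically onto $L(\lambda_1+\mu_t)$. By Proposition~\ref{one}(ii), $\gamma$ is a multiple of $x^{\mu_t}\xi_1$.

For the other values of $t$, we have $M'_t\cong S^aW'$ for $X'$, where $a=\min(t,D'-t)$ and $2\le a\le p-2$. The module $S^aW'\otimes W'$ has three maximal vectors, of weights $(a+1)$, $(a-1)$ and $(a,1)$. The first two lie in $M'_{t-1}\theta$ and $dM'_{t+1}$, in some order, and $dM'_{t+1}\cap H=0$. So $\gamma$ has weight $(a,1)$. If $t=p-2$, then $\gamma$ is a multiple of $x_1^{a-1}(x_1\xi_2-x_2\xi_1)$. Otherwise $\gamma_1$ is a non-zero multiple of $\prod_rx_r^{p-1}/(x_{N'}^{a-1}x_{N'-1})$.

Thus in case (i), $\gamma_1$ is a multiple of a monomial divisible by $x_1^{p-1}$, and $x_{N'}\gamma_1\neq0$. Take $u=1$ in \eqref{gamma}. The component of weight $p$ in the first variable is $\pm2d(x_{N'}\gamma_1\xi_1)$, which is non-zero. In case (ii), take $u=3$. Then $\gamma_3=0$, and $d(x_{N'-2}\gamma)\neq0$ because $N'\geq6$. Hence $P_1=0$ in both cases.

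Now apply Lemma~\ref{level}(iv), with Propositions~\ref{edge} and \ref{one} for $V_0$. In both cases these give the condition $p\nmid N'-2$. In case (i), the value $t+1=n'(p-1)$ can occur only when $p\mid N'-2$.
\end{proof}

\subsection{Conclusion}

\begin{lem}\label{rest}
Let $\lambda=\lambda_i+\mu_k$ with $i(p-1)<k<(N-1)(p-1)$. Suppose that either $2\le i\le N-3$ and $p\nmid k+i$, or $3\le i\le N-5$ and $p\mid k+i$. Then $\ell(V)\geq3$.
\end{lem}

\begin{proof}
Here $m=p$, and $V_0$ has highest weight $\lambda_{i-1}+\mu_{k-p+1}$. A weight of this form, with $1\le i-1\le N'-2$ and $k-p+1<D'$, is equal to some $\mu_h$ only if it is $\lambda_{N'-2}+(p-2)\lambda_{N'-1}$. That would require $i=N-3$ and $p\mid k+i$. So $\ell(V_0)\geq2$ by Proposition~\ref{lead}(i).

Suppose that $p\nmid k+i$ or that $i$ is odd. By Lemma~\ref{hook}, $V$ embeds in some $M_h\otimes\Lambda^s$ with $s$ even. Let $\phi$ be a non-zero $X$-invariant functional on $\Lambda^s$. Its $Y$-translates span the dual of $\Lambda^s$, so $1\otimes\phi$ is non-zero on $V$. Thus $V|_X$ shares a composition factor with $M_h$. The highest weight of that factor has first entry less than $p$. Lemma~\ref{level}(i) now gives $\ell(V)\geq3$.

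There remains the case where $p\mid k+i$ and $i$ is even. Then $3\le i-1\le N'-5$, and $V_0$ satisfies the same congruence. So $\ell(V_0)\geq3$, by the previous paragraph or by the last statement of Proposition~\ref{edge} applied to $V_0^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions~\ref{lead}(i) and \ref{shape}(ii), we need only consider the weights $\lambda=\lambda_i+\mu_k$ with $k\geq i(p-1)$. If $i=0$, then (F3) gives item (i). So let $i\geq1$. Then $k>i(p-1)$, as $\lambda$ is restricted.

Suppose $k\geq(N-1)(p-1)$. Then $\lambda^*=(D-k)\lambda_1+\lambda_{N-i}$. If $i=N-1$, this is some $\mu_h$. The case $k=D$ is settled by \eqref{ext} and the remarks following it, and the other cases by Proposition~\ref{edge}. Up to duality we obtain:
\begin{itemize}
\item items (ii) and (iii), and the first weight in (vi);
\item item (iv), for $k=p$ and for $k\geq(N-1)(p-1)$;
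\item item (v), for $k\geq(N-1)(p-1)$.
\end{itemize}

Now suppose $k<(N-1)(p-1)$, so that $i\le N-2$. The case $i=1$ is Proposition~\ref{one}, which gives the rest of (iv). Let $i\geq2$. If $p\nmid k+i$, Lemma~\ref{rest} leaves only $i=N-2$, and then $\lambda^*$ has the form $\lambda_1+\mu_h$.

If $p\mid k+i$, Lemma~\ref{rest} leaves $i=2$ and $i\geq N-4$. In the latter case $\lambda^*$ is one of
\[
(p,p-1,1,0,\dots,0),\qquad(p,p,p-1,1,0,\dots,0),\qquad(p,p-2,1,1,0,\dots,0).
\]
These are $\lambda_1+\mu_{2p-1}$, $\lambda_2+\mu_{3p-2}$ and the second weight in (vi). For $N=6$, the last of them is dual to $\lambda_2+\mu_{4p-2}$.

Finally, if $i=2$ and $k=n(p-1)+1$, then $V_0$ has highest weight $\lambda_1+\mu_{n'(p-1)+1}$. So $\ell(V)\geq\ell(V_0)\geq3$, as in the proof of Proposition~\ref{one}(iii). All other cases are covered by Proposition~\ref{two}, which gives the rest of (v) and (vi).
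\end{proof}

\end{document}
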